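\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newcommand{\eps}{\epsilon}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tM}{\widetilde{M}}

\title{Fan Covers and Tight Trade-offs for Reliable Spanners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A spanner is $\nu$-reliable if, when any set $B$ of points fails, its stretch guarantee still holds among all but $\nu|B|$ of the survivors. For general $n$-point metrics and $\tilde O(n^{1+1/k})$ edges, the best known stretch was $8k+\eps$ against an oblivious adversary (Filtser and Le), and $O(k^2)$ against an adaptive one (Har-Peled, Mendel, and Ol\'ah).

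Against an oblivious adversary we obtain stretch $2k-1$ for every fixed odd $k$. This is the trade-off of ordinary spanners, and it is optimal under the girth conjecture. For $k=2$ the same statement is false: if the size is polynomial in $1/\nu$, then stretch below $5$ requires $n^{2-o(1)}$ edges. Against an adaptive adversary we obtain stretch $O(k)$ for all $k$. This is optimal up to the constant, and answers a question of Filtser and Le. For fixed $k$ the stretch is at most $3k-1$, and together with a new lower bound this determines the optimal exponent of $n$ for every stretch below $9$.
\end{abstract}

\section{Introduction}
A $t$-spanner of a metric space $(X,d)$ is a weighted graph $H$ over $X$ such that $d\le d_H\le t\cdot d$. The trade-off between stretch and size is classical. Every $n$-point metric has a $(2k-1)$-spanner with $O(n^{1+1/k})$ edges \cite{ADDJS93}. For fixed $k$, Erd\H{o}s' girth conjecture implies that $\Omega(n^{1+1/k})$ edges are needed for any stretch below $2k+1$, and the conjecture is known for $k=1,2,3,5$ (see \cite{TZ05}). We ask how much of this trade-off remains if the spanner has to keep working after an arbitrary number of points fail. The model goes back to Bose et al.\ \cite{BDMS13}, and in the following form to Buchin, Har-Peled, and Ol\'ah \cite{BHO19,BHO20}.

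\begin{definition}[Reliable spanner]
Let $H$ be a weighted graph over $X$ with $d_H\ge d$. A \emph{faulty extension} of an \emph{attack} $B\subseteq X$ is a set $B^+\supseteq B$ such that $d_{H\setminus B}(x,y)\le t\cdot d(x,y)$ for all $x,y\notin B^+$. We call $H$ a \emph{deterministic $\nu$-reliable $t$-spanner} if every attack has a faulty extension with $|B^+|\le(1+\nu)|B|$. A distribution over such graphs is an \emph{oblivious $\nu$-reliable $t$-spanner} if, for every fixed attack, faulty extensions can be chosen with $\mathbb{E}|B^+|\le(1+\nu)|B|$. Its size is the largest number of edges of a graph in its support.
\end{definition}

General metrics were first treated by Har-Peled, Mendel, and Ol\'ah \cite{HMO21}. With $n^{1+1/k}$ edges, up to factors polylogarithmic in $n$ and in the aspect ratio $\Phi$, they obtained oblivious stretch $O(k)$ and deterministic stretch $O(k^2)$. They also proved that deterministic stretch $t$ requires $\Omega(n^{1+1/t})$ edges. Filtser and Le \cite{FL22} used ultrametric covers and locality-sensitive orderings to reach oblivious stretch $8k+\eps$, with no dependence on $\Phi$. Their reduction loses a factor of $2$ in two places: a path consists of two edges, each as long as the diameter of a cluster, and the size is quadratic in the number of orderings. They singled out the gap between $k$ and $k^2$ in the deterministic case as a major open question.

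\subsection{Our contribution}
The following three theorems hold for every $n$-point metric, every integer $k\ge1$, and every $\nu\in(0,1)$. All hidden constants are absolute. See Table~\ref{tab} for a comparison.

\begin{theorem}[Oblivious Spanners]\label{thm:obl}
For odd $k$, there is an oblivious $\nu$-reliable $(2k-1)$-spanner with $n^{1+1/k}\cdot(\nu^{-1}\log n)^{c_k}$ edges, where $c_k=2^{O(k)}$.
\end{theorem}

\begin{theorem}[Deterministic Spanners]\label{thm:det}
There is a deterministic $\nu$-reliable spanner with $n^{1+1/k}\cdot(\nu^{-1}\log n)^{c_k}$ edges, where $c_k=2^{O(k)}$, whose stretch is $3k-2$ for odd $k$ and $3k-1$ for even $k$.
\end{theorem}

These two theorems are intended for fixed $k$. A constant factor in the stretch buys the entire range.

\begin{theorem}[All Values of $k$]\label{thm:all}
There are
\begin{enumerate}
\item[(a)] an oblivious $\nu$-reliable $(4k-3)$-spanner with $O(\nu^{-1}k^2n^{1+1/k}\log n)$ edges, and
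\item[(b)] a deterministic $\nu$-reliable $O(k)$-spanner with $n^{1+1/k}\cdot(\nu^{-1}\log n)^{O(1)}$ edges.
\end{enumerate}
\end{theorem}

Part (b) matches the lower bound of \cite{HMO21} up to the constant in the stretch, and so answers the question of \cite{FL22}. For constant $\nu$ it gives the optimal stretch $O(\log n/\log\log n)$ with $n\log^{O(1)}n$ edges. We complement the constructions by unconditional lower bounds.

\begin{theorem}[Lower Bounds]\label{thm:lb}
For every large $n$ there are an $n$-point metric and $\nu=2^{-O(\sqrt{\log n})}$ such that
\begin{enumerate}
\item[(a)] every oblivious $\nu$-reliable spanner with stretch below $5$ has $n^{2-o(1)}$ edges, and
\item[(b)] for fixed $k\ge1$, every deterministic $\nu$-reliable spanner with stretch below $2k+3$ has at least $n^{1+1/k-o(1)}$ edges.
\end{enumerate}
\end{theorem}

Consider the best exponent $e$ for which stretch $t$ can always be achieved with $n^{e}(\nu^{-1}\log n)^{O(1)}$ edges. In both models $e=2$ for $t<5$, so Theorem~\ref{thm:obl} does not extend to $k=2$. In the deterministic model, $e=3/2$ for $5\le t<7$, and $e=4/3$ for $7\le t<9$. In the oblivious model, $e=1+1/k$ for $2k-1\le t<2k+1$ and odd $k$. This last statement is unconditional for $k=1,3,5$, and otherwise assumes the girth conjecture. We do not settle oblivious stretch $2k-1$ for even $k\ge4$; there, Theorem~\ref{thm:obl} applied to $k+1$ gives stretch $2k+1$.

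\begin{table}[t]
\centering
\begin{tabular}{|l|l|l|l|}\hline
Guarantee & Stretch & Size divided by $n^{1+1/k}$ & Ref\\\hline
Oblivious & $8k+\eps$ & $\nu^{-1}\tilde O(k^4\eps^{-2}\log^3n)$ & \cite{FL22}\\
 & $4k-3$ & $O(\nu^{-1}k^2\log n)$ & Theorem~\ref{thm:all}\\
 & $2k-1$ ($k$ odd) & $(\nu^{-1}\log n)^{c_k}$ & Theorem~\ref{thm:obl}\\\hline
Deterministic & $O(k^2)$ & $\nu^{-1}\mathrm{poly}(\log n,\log\Phi)$ & \cite{HMO21}\\
 & $O(k)$ & $(\nu^{-1}\log n)^{O(1)}$ & Theorem~\ref{thm:all}\\
 & $3k-2$ or $3k-1$ & $(\nu^{-1}\log n)^{c_k}$ & Theorem~\ref{thm:det}\\\hline
\end{tabular}
\caption{\small Reliable spanners for general $n$-point metrics.}\label{tab}
\end{table}

\paragraph{Fan covers.} As in the Moore bound and in \cite{TZ05}, we look for a radius $j\le k$ at which the $j$-neighborhood of $y$ is at most about $n^{1/k}$ times larger than the $(j-1)$-neighborhood of its neighbor $x$. An attack may destroy the latter. We show that if cheap attacks can do so for many points $x$, then they can be merged into a single attack. Its survivors span a dense subgraph in which the $(j-1)$-neighborhoods are small, and there we try again with $j-1$. The process ends with a structure that we call a \emph{fan cover}, which yields both Theorem~\ref{thm:obl} and Theorem~\ref{thm:det}. The argument protects only points at an even number of steps from $x$. This is where the parity of $k$ enters.

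\paragraph{Cores.} For Theorem~\ref{thm:all}(b) we cannot afford $k$ successive restrictions. Instead, we use a spectral argument to find clusters of some size $N$ in which, after any attack, almost every survivor reaches $\sqrt N$ points by short edges. One long random edge, followed by more short edges, then reaches a large part of the cluster.

\subsection{Related work}
Reliable $(1+\eps)$-spanners of near-linear size exist for low-dimensional Euclidean \cite{BHO19,BHO20} and doubling \cite{FL22} metrics. Light reliable spanners were studied by Filtser, Gitlitz, and Neiman \cite{FGN24}. Elkin and Shabat \cite{ES26} recently combined the reduction of \cite{FL22} with new ultrametric covers; for general metrics, these covers again have stretch $2k+\eps$ and size $\tilde O(n^{1/k})$.

The extremal choice in Section~\ref{sec:findcore} is a spectral variant of Tomon's $\alpha$-maximal graphs \cite{Tom22}. The truncation argument used there is in the spirit of the spectral profile method \cite{GMT06}. Using random graphs against an adaptive adversary, and discarding the points in the shadow of an attack, are ideas from \cite{BHO19,HMO21}. Our lower bounds use the graphs of Ruzsa and Szemer\'edi \cite{RS78}.

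\section{Preliminaries}
We assume that $n$ exceeds a suitable constant, and write $\Lambda=1+\lceil\log_2n\rceil$. In our constructions each edge $xy$ has weight $d(x,y)$. The number of edges of a graph $G$ is denoted by $|G|$. It suffices to achieve reliability $O(\nu)$, as $\nu$ can be rescaled. For oblivious spanners it also suffices to bound the expected size: conditioning on at most twice this size at most doubles $\mathbb{E}|B^+\setminus B|$ \cite[Lemma 2]{FL22}.

\begin{lemma}[Regularization]\label{lem:reg}
Let $E$ be a nonempty set of pairs of points, and let $m=2|E|$. There are integers $D_0,D_1$ and a bipartite graph $G$, whose sides $V_0,V_1$ are disjoint copies of subsets of $X$ and whose edges are distinct pairs of $E$, such that $|G|\ge m/(2\Lambda^2)$, the degrees in $V_i$ are at most $D_i$, and $|V_i|D_i\le m$.
\end{lemma}
\begin{proof}
Orient the pairs arbitrarily. Label each by the out-degree of its tail and the in-degree of its head, both rounded up to powers of two. Let $G$ consist of the pairs with the most frequent of the $\Lambda^2$ labels, say $(D_0,D_1)$. Let $V_0$ be their tails and $V_1$ their heads.
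\end{proof}

The next lemma supplies the last edge of the paths in both deterministic constructions.

\begin{lemma}[Attachment]\label{lem:attach}
Let $H$ be a graph over $X$, let $t\ge1$, and let $\rho\in(0,1]$. Suppose that each point holds at most $\kappa$ \emph{lists}, each a nonempty multiset of points. Call an ordered pair $x,y\notin B$ \emph{ready} for $B$ if, in some list of $y$, at least a $\rho$ fraction of the entries $z$ satisfy
\[z\notin B\quad\text{and}\quad d_{H\setminus B}(x,z)+d(z,y)\le t\cdot d(x,y).\]
One can add $O(n\kappa\Lambda/(\rho\nu))$ edges to $H$ so that, for every attack $B$, the ready pairs whose stretch after the attack exceeds $t$ are covered by at most $\nu|B|$ points.
\end{lemma}
\begin{proof}
Join each $y$ to $\lceil8\Lambda/(\rho\nu)\rceil$ independent random entries of each of its lists. For a fixed $B$ and a ready pair $(x,y)$, the point $y$ misses all the suitable entries with probability at most $n^{-8/\nu}$. These events are independent for disjoint pairs.

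If the conclusion fails for $B$, then a maximal matching of failing pairs has size $\mu>\nu|B|/2$. Given $\mu\ge1$, there are at most $n^{2\mu}$ matchings of ordered pairs, and at most $(n+1)^{2\mu/\nu}\le n^{4\mu/\nu}$ such attacks. So the probability of failure is at most $\sum_{\mu\ge1}n^{-2\mu}<1$.
\end{proof}

\section{Fan Covers}
A \emph{fan system} of \emph{width} $q>0$ and \emph{cost} $\tau\ge1$ consists of a set of \emph{terminals}, each placed at a point of $X$, and two sets of terminals $F(v),L(v)$ for each point $v$, such that
\[\sum_v|F(v)|\le\tau qn\qquad\text{and}\qquad|L(v)|\le\tau q\quad\text{for all }v.\]
Several terminals may be placed at one point. When we speak of distances or attacks, we identify a terminal with its point.

\begin{definition}[Fan Cover]\label{def:fan}
A \emph{$\nu$-reliable $(\tau,\rho_1,\rho_2)$-fan cover} consists of a graph $H$ with at most $\tau n$ edges, and at most $\tau$ fan systems of cost $\tau$, with the following property. Every attack $B$ has a superset $B^+$ of size at most $(1+\nu)|B|$ such that each pair outside $B^+$ is \emph{served}. This means that its points can be named $x,y$ so that in one of the systems, say of width $q$, the set $F(x)\cap L(y)$ contains at least $q$ terminals $z\notin B$ with
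\[d(x,z)\le\rho_1\cdot d(x,y)\qquad\text{and}\qquad d_{H\setminus B}(x,z)\le\rho_2\cdot d(x,y).\]
\end{definition}

\begin{lemma}\label{lem:meta}
A metric with a $\nu$-reliable $(\tau,\rho_1,\rho_2)$-fan cover has an oblivious $O(\nu)$-reliable $(2\rho_1+1)$-spanner and a deterministic $O(\nu)$-reliable $(\rho_1+\rho_2+1)$-spanner, each with $O(n\tau^2\Lambda/\nu)$ edges.
\end{lemma}

\begin{lemma}\label{lem:fan}
For $k\le\Lambda$, every $n$-point metric has a $\nu$-reliable $(\tau,2\lfloor k/2\rfloor,2k-2)$-fan cover with $\tau=n^{1/k}(\Lambda/\nu)^{2^{O(k)}}$.
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:obl} and~\ref{thm:det}]
For $k>\Lambda$ the complete graph meets the size bound. Otherwise the two lemmas give oblivious stretch $4\lfloor k/2\rfloor+1$ and deterministic stretch $2\lfloor k/2\rfloor+2k-1$.
\end{proof}

\subsection{From Fan Covers to Reliable Spanners: Proof of Lemma~\ref{lem:meta}}
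A terminal $z$ as in Definition~\ref{def:fan} satisfies $d(z,y)\le(\rho_1+1)d(x,y)$. For the deterministic spanner, apply Lemma~\ref{lem:attach} to $H$ and the lists $L(y)$, with $\kappa=\tau$, $\rho=1/\tau$ and $t=\rho_1+\rho_2+1$. Every served pair is ready.

For the oblivious spanner, mark each terminal of a system of width $q$ independently with probability $\min\{1,3\ln(n/\nu)/q\}$. Join each $v$ to the marked terminals of $F(v)\cup L(v)$. The expected size is $O(n\tau^2\log(n/\nu))$.

Fix $B$. Except with probability $(\nu/n)^3$, one of the terminals $z$ that serve a given pair is marked, and the path $x,z,y$ has stretch at most $2\rho_1+1$. Add to $B^+$ the endpoints of the served pairs for which this fails. This adds at most $\nu$ points in expectation, which suffices when $B\ne\emptyset$. To handle $B=\emptyset$, add as edges the pairs that fail under the empty attack. Their expected number is at most $1$.\qed

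\subsection{Fan Covers for General Metrics: Proof of Lemma~\ref{lem:fan}}
Define, for $j=k,\dots,1$,
\[\delta_k=\frac1{2\Lambda^2},\qquad\beta_j=\frac{\nu\delta_j}{9k\Lambda},\qquad\delta_{j-1}=\frac{\beta_j\delta_j^2}{128},\]
and let $\gamma=\delta_0/100$. Then $1/\gamma=(\Lambda/\nu)^{O(3^k)}$. Throughout, $\rho_1=2\lfloor k/2\rfloor$ and $\rho_2=2k-2$. The cover is built in rounds.

\begin{lemma}[One Round]\label{lem:round}
There is $\tau'=n^{1/k}\gamma^{-O(k)}$ such that for every nonempty set $E$ of pairs there are an index $1\le j\le k$, a subset $E'$ of at least $\delta_j|E|/4$ pairs, a graph with at most $\tau'n$ edges, and a fan system of cost $\tau'$, with the following property. For every attack $B$ there is a set of at most $\beta_j|B|$ points such that all the pairs of $E'$ avoiding this set and $B$ are served.
\end{lemma}

Start with all pairs, apply Lemma~\ref{lem:round}, remove $E'$, and repeat. Each index $j$ occurs in at most $9\Lambda/\delta_j$ rounds. An attack therefore loses at most $\sum_j(9\Lambda/\delta_j)\beta_j|B|=\nu|B|$ points in total. The union of the graphs, together with all the systems, proves Lemma~\ref{lem:fan}. We turn to the proof of Lemma~\ref{lem:round}.

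\paragraph{A layered network.}
Take $G,m,V_i,D_i$ from Lemma~\ref{lem:reg}, and read the indices of $V_i$ and $D_i$ modulo $2$. Set
\[N=\lceil8n\Lambda/\gamma^2\rceil,\qquad\Delta=\lceil(3N)^{1/k}\rceil,\qquad s=\lceil4\Delta/\gamma^2\rceil,\qquad w_j=\lceil N/|V_j|\rceil.\]
The network has layers $0,\dots,k$. Layer $j$ has $w_j$ \emph{nodes} at each vertex of $V_j$, and so at most $2N<\Delta^k$ nodes in all.

To \emph{draw an edge} at $v\in V_j$ means to return each edge of $G$ at $v$ with probability $1/D_j$, and nothing with the remaining probability. Every node draws an edge at its vertex, called its \emph{anchor}. A node at $v$ in layer $j\ge1$ also makes $s$ \emph{trials}. In a trial it draws an edge $vu$, and sends an arc labeled $vu$ to a uniformly random node of layer $j-1$ at $u$. An empty draw creates no anchor or arc. All the choices are independent. The purpose of an anchor is to let a surviving neighbor stand in for a vertex that may have failed.

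For a subgraph $G'\subseteq G$ and a node $a$, let $F(a,G')$ be the set of nodes in layer $0$ that are reachable from $a$ by a directed path whose labels all lie in $G'$, and whose nodes, including the first and the last, all have anchors in $G'$.

\paragraph{Cutoffs.}
Rank the pairs of points from $1$ to $\binom n2$ by length, breaking ties arbitrarily. A \emph{cutoff} is a function $\theta:V_0\cup V_1\to\{0,\dots,\binom n2\}$. There are at most $n^{4n}$ cutoffs. Put
\[G_\theta=\{uv\in G:\rk(uv)\le\min(\theta(u),\theta(v))\},\qquad G_{\theta,v}=\{e\in G_\theta:\rk(e)\le\theta(v)\}.\]
Note that $G_{\theta,v}$ contains all the edges of $G_\theta$ at $v$. A node $a$ of layer $j$ at $v$ is \emph{$\theta$-large} if $|F(a,G_{\theta,v})|\ge\Delta^j$. A vertex of $V_j$ is \emph{$(j,\theta)$-rich} if more than $\gamma w_j$ of its nodes in layer $j$ are $\theta$-large. Decreasing a cutoff cannot create rich vertices, and a vertex with cutoff $0$ is not rich.

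\begin{claim}\label{clm:sample}
The network can be chosen so that, for every $\theta$ and $j$, all but at most $\gamma|V_j|$ vertices $v\in V_j$ satisfy one of the following.
\begin{enumerate}
\item[(a)] The degree of $v$ in $G_\theta$ is less than $8\gamma D_j$.
\item[(b)] $v$ is $(j,\theta)$-rich.
\item[(c)] $j\ge1$, and there is a set $L(v)$ of fewer than $\Delta^j$ nodes of layer $0$ such that at most $\gamma^2D_jw_{j-1}$ nodes $b$ of layer $j-1$, at the $G_\theta$-neighbors of $v$, satisfy
\begin{equation}\label{eq:escape}|F(b,G_{\theta,v})\setminus L(v)|\ge\Delta^{j-1}/2.\end{equation}
\end{enumerate}
\end{claim}
\begin{proof}
Fix $\theta$, $j$, and the choices made in the layers below $j$. This determines (a) and (c). Let $v$ satisfy neither, and let $a$ be a node of layer $j$ at $v$. Its anchor lies in $G_\theta$ with probability at least $8\gamma$. For $j=0$ this already makes $a$ large.

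For $j\ge1$, expose the trials of $a$ one at a time, and maintain the union of the sets $F(b,G_{\theta,v})$ over the arcs $a\to b$ with labels in $G_\theta$. While this union has fewer than $\Delta^j$ elements, the failure of (c) implies that the next trial adds at least $\Delta^{j-1}/2$ elements with probability more than $\gamma^2$. Thus the expected number of trials needed to reach $\Delta^j$ elements is at most $2\Delta/\gamma^2\le s/2$. By Markov's inequality, $a$ is large with probability at least $4\gamma$.

The nodes of layer $j$ act independently. By the Chernoff bound, $v$ is not rich with probability at most $e^{-\gamma w_j}$. The probability that this happens for more than $\gamma|V_j|$ such vertices is at most $2^ne^{-\gamma^2N}\le2^ne^{-8n\Lambda}$. A union bound over the at most $(k+1)n^{4n}$ choices of $j$ and $\theta$ completes the proof.
\end{proof}

\paragraph{Choosing the layer.}
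Fix such a network. Call $\theta$ \emph{$j$-thin} if $|G_\theta|\ge\delta_jm$ and no vertex is $(j,\theta)$-rich. The largest cutoff is $k$-thin, because layer $0$ has fewer than $\Delta^k$ nodes. No cutoff is $0$-thin, as Claim~\ref{clm:sample} would give $|G_\theta|\le9\gamma m<\delta_0m$. From now on, $j\ge1$ is the \emph{smallest} index for which a $j$-thin cutoff exists, and $\theta$ is such a cutoff.

Fix $L(y)$ for each $y\in V_j$ that satisfies (c). An edge $xy\in G_\theta$, with $x\in V_{j-1}$, is \emph{covered} if $y$ satisfies (c), and at most $\gamma w_{j-1}$ nodes $b$ of layer $j-1$ at $x$ satisfy \eqref{eq:escape} for $v=y$. A vertex satisfying (c) has at most $\gamma D_j$ uncovered edges. Since (b) never holds, the other vertices of $V_j$ have at most $9\gamma m$ edges altogether. So at most $10\gamma m\le\delta_jm/10$ edges are uncovered.

For each $x\in V_{j-1}$, of degree $g$ in $G_\theta$, let $\theta'(x)$ be the $\lceil g/2\rceil$-th smallest rank of its edges, or $0$ if $g=0$. Let $\theta'=\theta$ on $V_j$. Then $\theta'\le\theta$. At least half of the edges of $G_\theta$ at $x$ lie in $G_{\theta'}$, and at least half are \emph{upper} edges, meaning that their rank is at least $\theta'(x)$.

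\paragraph{Merging attacks.}
For $B\subseteq V_{j-1}$, let $\theta'_B$ be obtained from $\theta'$ by setting it to $0$ on $B$. A vertex $x\in V_{j-1}\setminus B$ is \emph{$B$-poor} if it is not $(j-1,\theta'_B)$-rich.

Start with $W=V_{j-1}$. As long as there is a set $B$ for which $W$ contains more than $\beta_j|B|$ vertices that are $B$-poor, remove those vertices from $W$. Let $B_i$ be the set used in step $i$, and $P_i$ the set removed. The sets $P_i$ are nonempty and disjoint, so the process ends, and $\sum_i|B_i|\le|V_{j-1}|/\beta_j$. At the end,
\begin{equation}\label{eq:W}\text{for every $B\subseteq V_{j-1}$, at most $\beta_j|B|$ vertices of $W$ are $B$-poor.}\end{equation}

\begin{claim}\label{clm:merge}
At least $\delta_jm/2$ edges of $G_\theta$ are incident to $W$.
\end{claim}
\begin{proof}
Otherwise at least $\delta_jm/2$ edges of $G_\theta$ are incident to $\bigcup_iP_i$. Let $h=4/(\beta_j\delta_j)$. At most $\delta_j|V_{j-1}|/4$ vertices belong to more than $h$ of the sets $B_i$, and they have at most $\delta_jm/4$ edges. The set $P$ of the remaining vertices of $\bigcup_iP_i$ is therefore incident to at least $\delta_jm/4$ edges of $G_\theta$, and so to at least $\delta_jm/8$ edges of $G_{\theta'}$.

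Select each index $i$ independently with probability $1/(2h)$. Let $U$ be the set of vertices that lie in a selected $P_i$ and in no selected $B_{i'}$. As $P_i\cap B_i=\emptyset$, each vertex of $P$ lies in $U$ with probability at least $\frac1{2h}(1-\frac h{2h})=\frac1{4h}$. Fix an outcome in which $U$ is incident to at least $\delta_jm/(32h)=\delta_{j-1}m$ edges of $G_{\theta'}$.

Let $\theta''$ be obtained from $\theta'$ by setting it to $0$ on $V_{j-1}\setminus U$. Then $|G_{\theta''}|\ge\delta_{j-1}m$. A vertex $x\in U$ lies in a selected $P_i$, and $\theta''\le\theta'_{B_i}$. Hence $x$ is not $(j-1,\theta'')$-rich. Neither are the vertices of $V_{j-1}\setminus U$. So $\theta''$ is $(j-1)$-thin, contradicting the choice of $j$.
\end{proof}

Let $E'$ consist of the covered upper edges incident to $W$. By Claim~\ref{clm:merge},
\[|E'|\ge\delta_jm/4-\delta_jm/10\ge\delta_j|E|/4.\]

\paragraph{The fan system.}
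The \emph{host} of a node is the endpoint of its anchor that lies in $V_{j-1}$. Nodes without an anchor lie on none of the paths that define the sets $F(a,G')$, and we now discard them. The graph $H$ joins the hosts of the two ends of every arc. It has at most $2Nks$ edges.

The terminals are the nodes of layer $0$, each placed at its host. For $x\in V_{j-1}$, let $F(x)$ be the union of $F(b,G)$ over the nodes $b$ of layer $j-1$ at $x$. The sets $L(y)$ were fixed above, and all the remaining sets are empty. With $q=\Delta^{j-1}/2$ we have
\[|L(y)|\le2\Delta q,\qquad\sum_x|F(x)|\le2Ns^{j-1}\le4N(5/\gamma^2)^kq.\]
Thus the size of $H$ and the cost are as promised.

Consider an attack $B$, and let $B'=B\cap V_{j-1}$. We give up the $B'$-poor vertices of $W$; by \eqref{eq:W} there are at most $\beta_j|B|$ of them. Let $xy\in E'$, where $x\in W$ is neither attacked nor $B'$-poor, and write $G'=G_{\theta'_{B'},x}$. Since $\theta'(x)\le\rk(xy)\le\theta(y)$, we have $G'\subseteq G_{\theta,y}$. Moreover, every edge of $G'$ has length at most $d(x,y)$, and its endpoint in $V_{j-1}$ is not attacked.

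More than $\gamma w_{j-1}$ nodes $b$ of layer $j-1$ at $x$ have $|F(b,G')|\ge\Delta^{j-1}$. As $xy$ is covered, one of them violates \eqref{eq:escape} for $v=y$. For this node, $|F(b,G')\cap L(y)|\ge q$.

Let $z$ be a terminal in this intersection. Consider the path of $j-1$ arcs from $b$ to $z$ whose labels and anchors lie in $G'$. Its first host is $x$, and all its hosts survive. A node at a vertex of $V_{j-1}$ is hosted by that vertex, while a node at a vertex of $V_j$ is hosted by a $G'$-neighbor of that vertex. So consecutive hosts are at distance at most $2d(x,y)$, and
\[d_{H\setminus B}(x,z)\le2(j-1)\cdot d(x,y)\le\rho_2\cdot d(x,y).\]
Finally, the labels form a walk of $j-1$ edges of $G'$ starting at $x$. If $j$ is odd, it ends at the host of $z$. If $j$ is even, the anchor of $z$ extends it to that host. In both cases $d(x,z)\le2\lfloor j/2\rfloor d(x,y)\le\rho_1\cdot d(x,y)$. Hence $xy$ is served, and Lemma~\ref{lem:round} follows.\qed

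\section{Reliable Spanners for All Values of $k$}

\subsection{Oblivious Spanners: Proof of Theorem~\ref{thm:all}(a)}
We combine two known tools. Thorup and Zwick \cite{TZ05} assign to each point $x$ at most $k$ \emph{pivots} and a set $S(x)$, with $\sum_x|S(x)|=O(kn^{1+1/k})$. Any two points can be named $x,y$ so that some pivot $p$ of $x$ lies in $S(y)$ and satisfies $d(x,p)\le(k-1)d(x,y)$.

The second tool is the sampling behind the left spanner of \cite[Section 6.3.1]{FL22}. In an ordered set $C$, make the $a$-th element a \emph{center} independently with probability $\min\{1,c/(\eta a)\}$, for a suitable constant $c$. Then for every $B$, in expectation at most $\eta|B\cap C|$ survivors have no surviving center at or before their position.

For each point $p$, let $C_p$ be the set of points having $p$ as a pivot, ordered by their distance to $p$. Sample its centers with $\eta=\nu/k$. Join each $v$ to the centers of $C_p$ whenever $v\in C_p$ or $p\in S(v)$. Each $C_p$ has $O(\nu^{-1}k\log n)$ centers in expectation, which gives the size bound.

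Add to $B$ the points that have no surviving center at or before them in one of their sets $C_p$. Each point lies in at most $k$ sets, so this adds at most $\nu|B|$ points in expectation. For a remaining pair $x,y$, and $p$ as above, there is a surviving center $z\in C_p$ with $d(z,p)\le d(x,p)$. Then $d(x,z)\le(2k-2)d(x,y)$, and the path $x,z,y$ has stretch at most $4k-3$.\qed

\subsection{From Cores to Deterministic Spanners: Proof of Theorem~\ref{thm:all}(b)}
For the rest of this section let $k\le\Lambda$, and set
\[\Delta=\lceil100\Lambda^4n^{1/k}/\nu\rceil,\qquad\beta=\Delta^{-17}.\]
We construct a deterministic $O(\nu)$-reliable $O(k)$-spanner with $n\Delta^{O(1)}$ edges. The theorem follows on replacing $k$ by the minimum of $\Lambda$ and a large constant multiple of $k$. Below, $c$ is a sufficiently large absolute constant.

\begin{definition}[Core]
A nonempty set $K\subseteq X$ of diameter at most $4kr$ is an \emph{$r$-core} if there is a graph $H_K$ over $K$, with at most $|K|\Delta^c$ edges, such that the following holds for every $B\subseteq K$. All but at most $3\beta|B|$ points of $K\setminus B$ are within distance $ckr$, in $H_K\setminus B$, of at least $\beta|K|/2$ points.
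\end{definition}

\begin{lemma}[One Scale]\label{lem:scale}
Let $E$ be a set of pairs at distance at most $r$, and let $Y$ be the set of their endpoints. There is a family of $r$-cores contained in $Y$, and an assignment of at most $\Delta^{28}$ of them to each point of $Y$, with the following properties. Every point lies in at most $\Delta^{14}$ cores. Every pair of $E$ can be named $x,y$ so that $x$ lies in a core assigned to $y$.
\end{lemma}

We first deduce the theorem. For $i\in\mathbb Z$, let $C_i(x)$ be the component of $x$ in the graph of all pairs at distance at most $2^i$. Its diameter is at most $n2^i$. The components form a laminar family, so we can order $X$ so that each of them is an interval. On this ordering we place the reliable $1$-spanner for the line of \cite{BHO19}. It has $O(\nu^{-6}n\log n)$ edges, and every attack $B$ has a superset $B_1$ of size at most $(1+\nu)|B|$, such that any two points outside $B_1$ are joined by a monotone path avoiding $B$.

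Let $p=\lceil2\log_2n\rceil+1$. Call $x$ \emph{active} at scale $i$ if $|C_{i-p}(x)|\le|C_i(x)|/2$. Within each residue class of scales modulo $p$, this happens at most $\log_2n$ times. So each point is active at no more than $\Delta$ scales.

For each $i$, apply Lemma~\ref{lem:scale} with $r=2^i$ to the pairs of active points at distance in $(2^{i-1},2^i]$. Let $H$ be the union of the line spanner and all the graphs $H_K$. The lists of a point $v$ are the cores assigned to it. In addition, if $v$ is active at scale $i$, and some component of scale $i-p$ contains more than half of $C_i(v)$, then this component is also a list of $v$. The graph $H$ has $n\Delta^{O(1)}$ edges, and each point has $\Delta^{O(1)}$ lists.

Given $B$, start with $B_1$ and add every component $C$ with $|C\setminus B_1|<\beta|C|$. The maximal such components are disjoint, so this adds at most $2\beta|B_1|$ points. Next add, for each core $K$, its exceptional points under $B\cap K$. There are at most $3\beta\Delta^{15}|B|$ of these. The resulting set $B_2$ has size $(1+O(\nu))|B|$.

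Let $x,y\notin B_2$ with $2^{i-1}<d(x,y)\le2^i$. Then $C_i(x)=C_i(y)$ and $C_{i-p}(x)\ne C_{i-p}(y)$, so at least one of the two points is active at scale $i$.
\begin{itemize}
\item If both are active, we may assume that $x$ lies in a $2^i$-core $K$ assigned to $y$. At least $\beta|K|/2$ points $z\in K$ satisfy $d_{H\setminus B}(x,z)+d(z,y)\le(ck+4k+1)2^i=O(k)\cdot d(x,y)$.
\item If only $y$ is active, then $C=C_{i-p}(x)$ is a list of $y$, and $|C\setminus B_1|\ge\beta|C|$. For $z\in C\setminus B_1$, the monotone path from $x$ to $z$ stays in $C$. Its length is at most $n^22^{i-p}\le d(x,y)$, so $d_{H\setminus B}(x,z)+d(z,y)\le3d(x,y)$.
\end{itemize}
Thus every pair outside $B_2$ is ready in one of its two orders, with $\rho=\beta/2$ and $t=O(k)$. Lemma~\ref{lem:attach} completes the construction.\qed

\subsection{Covering One Scale: Proof of Lemma~\ref{lem:scale}}
For a matrix $Q$, write $Q(S,T)=\sum_{u\in S,v\in T}Q(u,v)$, and let $Q[S]$ be the principal submatrix on $S$. The following lemma is proved in the next subsection.

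\begin{lemma}\label{lem:core}
Let $V\subseteq X$ be nonempty, with diameter at most $4kr$. Let $Q$ be a symmetric nonnegative matrix on $V$, with row sums at most $1$, that vanishes on pairs at distance more than $2r$. If $Q(V,V)\ge|V|/\Delta^3$, then $V$ contains an $r$-core $K$ with $Q(K,K)\ge|K|/\Delta^{10}$.
\end{lemma}

Apply Lemma~\ref{lem:reg} to $E$, and let $w=m/D_0\ge|V_0|$. For $u,v\in V_0$, possibly equal, let $Q(u,v)$ be their number of common neighbors divided by $D_0D_1$. The row sums are at most $1$, and by Cauchy--Schwarz,
\[Q(V_0,V_0)=\sum_{y\in V_1}\frac{\deg(y)^2}{D_0D_1}\ge\frac{|G|^2}{mD_0}\ge\frac w\Delta.\]

Every $n$-point metric has a random partition into clusters of diameter at most $4kr$, in which each pair at distance at most $2r$ stays together with probability at least $n^{-1/k}$. (This is due to Filtser; see \cite[Section 3.2]{FL22}.) So we can fix such a partition in which the entries of $Q$ inside clusters sum to at least $w/\Delta^2$.

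As long as this sum, taken over the remaining points, is at least $w/\Delta^3$, the remainder of some cluster satisfies the hypothesis of Lemma~\ref{lem:core}. Remove the core $K$ that the lemma provides. This lowers the sum by at most $2|K|$. We obtain disjoint cores with $\sum_K|K|\ge w/\Delta^3$, and hence $\sum_KQ(K,K)\ge w/\Delta^{13}$. Writing $\deg_K(y)$ for the number of neighbors of $y$ in $K$, this says that
\[\sum_{y\in V_1}\sum_K\deg_K(y)^2\ge mD_1/\Delta^{13}.\]

Assign $K$ to $y$ if $\deg_K(y)\ge D_1/\Delta^{14}$. Each $y$ receives at most $\Delta^{14}$ cores. The unassigned pairs $(y,K)$ contribute at most $mD_1/\Delta^{14}$ to the sum above. As $\deg_K(y)\le D_1$, at least $m/(2\Delta^{13})=|E|/\Delta^{13}$ edges join a vertex $y$ to a core assigned to it. Remove these pairs from $E$ and repeat. After at most $2\Lambda\Delta^{13}+1\le\Delta^{14}$ rounds, no pair remains.\qed

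\subsection{Finding a Core: Proof of Lemma~\ref{lem:core}}\label{sec:findcore}
\paragraph{An extremal set.}
Let $\lambda(S)$ be the largest eigenvalue of $Q[S]$, which is also its operator norm. Choose a nonempty $C\subseteq V$ that maximizes $\lambda(C)/|C|^{1/k}$, and put $N=|C|$ and $\lambda=\lambda(C)$. Comparison with $V$ gives $\lambda\ge\Delta^{-4}$. Let $\phi$ be a nonnegative unit eigenvector of $Q[C]$ with eigenvalue $\lambda$.

If $N>1$, then setting the coordinate $v$ of $\phi$ to zero shows that $\lambda(C\setminus\{v\})\ge\lambda(1-2\phi_v^2)$. By maximality, $\lambda(C\setminus\{v\})\le\lambda(1-1/N)^{1/k}\le\lambda(1-\frac1{kN})$. Consequently, and trivially if $N=1$,
\begin{equation}\label{eq:phi}\phi_v^2\ge\frac1{2kN}\ge\frac1{\Delta N}\qquad\text{for all }v\in C.\end{equation}
Since the row sums are at most $1$,
\begin{equation}\label{eq:mass}Q(C,C)\ge\|Q[C]\one\|^2\ge\lambda^2\langle\one,\phi\rangle^2\ge N/\Delta^9.\end{equation}

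If $N\le\Delta^{500}$, take $K=C$ with the complete graph. (When fewer than $\beta N/2$ points survive, all of them can be exceptional.) From now on assume $N>\Delta^{500}$.

\paragraph{A matrix in which small sets expand.}
Let $C'=\{v\in C:\phi_v^2\le\Delta^{11}/N\}$. Then $|C\setminus C'|\le N/\Delta^{11}$, and by \eqref{eq:phi}, $\phi_v\le\Delta^6\phi_u$ for all $v\in C'$ and $u\in C$. Set
\[\eps=\Delta^{-45},\qquad\ell=\left\lceil\frac{4k\ln(2/\eps)}{\ln N}\right\rceil,\qquad A=Q[C]/\lambda,\qquad M=A^{2\ell}[C'].\]
As $\Delta^{500}<N\le\Delta^k$, we have $\ell\le k$ and $\ell=O(k\log\Delta/\log N)$. The matrix $M$ is nonnegative and positive semidefinite, has norm at most $1$, and vanishes on pairs at distance more than $4\ell r$. Its row sums are at most $\Delta^6$, because $A\phi=\phi$. For every $R\subseteq C'$,
\begin{equation}\label{eq:low}M(R,R)=\|A^\ell\one_R\|^2\ge\langle\one_R,\phi\rangle^2\ge|R|^2/(\Delta N).\end{equation}
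We claim that
\begin{equation}\label{eq:small}M(R,R)\le\eps|R|\qquad\text{whenever }R\subseteq C'\text{ and }|R|\le\sqrt N.\end{equation}

Let $f_i=A^i\one_R\ge0$. From $\langle f_i,\phi\rangle=\langle\one_R,\phi\rangle$ we get $\|f_i\|_1\le\Delta^6|R|$. Fix $i$, and let $S$ be the set on which $f_i+f_{i+1}>2\Delta^6N^{-1/4}$. Then $|S|\le N^{3/4}$, so the choice of $C$ gives $\|A[S]\|\le N^{-1/(4k)}$. Outside $S$, each of $f_i,f_{i+1}$ has Euclidean norm at most $\xi\sqrt{|R|}$, where $\xi^2=2\Delta^{12}N^{-1/4}$. Splitting both vectors into their parts inside and outside $S$, and using $\|A\|=1$, we obtain
\[\|f_{i+1}\|\le N^{-1/(4k)}\|f_i\|+2\xi\sqrt{|R|}.\]
Therefore $\|f_\ell\|\le(N^{-\ell/(4k)}+2\ell\xi)\sqrt{|R|}\le\eps\sqrt{|R|}$, which proves \eqref{eq:small}.

\paragraph{The set $K$.}
By \cite{BSS12}, for every $\eta\in(0,1)$, a weighted graph on at most $N$ vertices with Laplacian $\mathcal L$ has a reweighted subgraph with $O(N/\eta^2)$ edges whose Laplacian lies between $(1-\eta)\mathcal L$ and $(1+\eta)\mathcal L$. Apply this to the off-diagonal part of $M$, with $\eta=\eps/(3\Delta^6)$. The Laplacian changes by at most $2\eta\Delta^6$ in norm, and each weighted degree by at most $\eta\Delta^6$. After restoring the diagonal of $M$, we get a symmetric nonnegative matrix $\tM$ with $N\Delta^{O(1)}$ nonzero entries and $\|\tM-M\|\le\eps$. We call its nonzero off-diagonal entries \emph{short edges}. Their length is at most $4\ell r$.

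To \emph{prune} a set $S$ at level $a$ is to repeatedly delete a point whose row sum in $\tM$, within the current set, is less than $a$. The set $Z$ of deleted points satisfies $\tM(Z,S)\le2a|Z|$, as each entry can be charged to the endpoint that was deleted first.

Let $K$ be the result of pruning $C'$ at level $\delta=\Delta^{-13}$. By \eqref{eq:low}, at most $(2\delta+\eps)\Delta N\le N/\Delta^{11}$ points are deleted. Hence \eqref{eq:mass} gives $Q(K,K)\ge N/\Delta^9-4N/\Delta^{11}\ge N/\Delta^{10}$. It remains to show that $K$ is an $r$-core.

\paragraph{Short edges under attack.}
Given $B\subseteq K$, prune $K\setminus B$ at level $\delta'=\Delta\eps$. Let $Z$ be the deleted set and $T$ the remainder. We have $\tM(Z,K)\ge\delta|Z|$ and $\tM(Z,K\setminus B)\le2\delta'|Z|$, so $\tM(Z,B)\ge\delta|Z|/2$. The matrix $\tM+\eps I$ is positive semidefinite with norm at most $2$, and $Z\cap B=\emptyset$. By Cauchy--Schwarz,
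\[(\delta|Z|/2)^2\le\tM(Z,B)^2\le(2\delta'+\eps)|Z|\cdot2|B|.\]
Thus $|Z|\le24\delta'|B|/\delta^2\le\beta|B|$.

For $x\in T$, let $R_i$ be the set of points reachable from $x$ by at most $i$ short edges inside $T$. If $|R_{i+1}|\le\sqrt N$, then by \eqref{eq:small},
\[\delta'|R_i|\le\tM(R_i,T)\le\tM(R_{i+1},R_{i+1})\le2\eps|R_{i+1}|.\]
So the sets grow by a factor of at least $\Delta/2$, and $|R_h|>\sqrt N$ for $h=\lceil\log N/\log(\Delta/2)\rceil$.

Take a maximal family of disjoint balls $R_h$. Attach every other point of $T$ to a ball whose center is within $2h$ short edges of it. Cut the resulting sets into \emph{groups} of between $\sigma=\lceil\sqrt N\rceil$ and $2\sigma$ points. There are at most $\sigma$ groups. Any two points of a group are joined inside $T$ by a path of length at most $4h\cdot4\ell r=O(kr)$. We fix $T$ and the groups for every $B$ before making the random choices below.

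\paragraph{Long edges.}
Let each point of $K$ pick $\lceil20\Lambda/\beta^2\rceil$ independent uniform points of $K$. The graph $H_K$ consists of the short edges and the edges to these picks. If $|T|<\beta|K|$, then $|K|\le2|B|$, and we declare all the survivors exceptional. There are $|Z|+|T|\le3\beta|B|$ of them.

Suppose that $|T|\ge\beta|K|$. Call a group \emph{bad} if the groups that contain its picks hold fewer than $|T|/2$ points in total. The picks of a bad group avoid some union of groups with at least $\beta|K|/2$ points. So, for fixed $B$, each group is bad with probability at most $2^\sigma e^{-10\sigma\Lambda/\beta}\le n^{-9\sigma/\beta}$, independently of the other groups.

If $\mu\ge1$ bad groups hold more than $\beta|B|$ points, then $|B|<2\sigma\mu/\beta$. The number of ways to choose such a $B$ and $\mu$ of its groups is at most $(n+1)^{2\sigma\mu/\beta}n^\mu\le n^{5\sigma\mu/\beta}$. Since $\sum_{\mu\ge1}n^{-4\sigma\mu/\beta}<1$, we can fix the picks so that, for every $B$, the bad groups hold at most $\beta|B|$ points.

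Declare these points and $Z$ exceptional. Any other survivor can move inside its group, follow one pick, of length at most $4kr$, and move inside the group that it reaches. In this way it reaches at least $|T|/2\ge\beta|K|/2$ points within distance $O(kr)$.\qed

\section{Lower Bounds}
\begin{proof}[Proof of Theorem~\ref{thm:lb}]
We recall the construction of \cite{RS78}. Let $N=\lfloor n/5\rfloor$. By Behrend's theorem \cite{Beh46}, there is a set $A\subseteq\{1,\dots,N\}$ of size $r=n\cdot2^{-O(\sqrt{\log n})}$ with no nontrivial $3$-term arithmetic progression. Consider the bipartite graph with sides $\{1,\dots,2N\}$ and $\{1,\dots,n-2N\}$, whose edge set is the disjoint union of the matchings
\[M_i=\{(i+a,\,i+2a):a\in A\},\qquad i=1,\dots,N.\]
Each $M_i$ is induced: if $a,b\in A$ and $(i+a,i+2b)$ is an edge, then $2b-a\in A$, and so $a=b$.

Let $X$ be the vertex set. Set the distance to $1$ for edges, to $2$ for pairs on the same side, and to $3$ for all other pairs. This is a metric. Let $\nu=r/(10n)$, so that $\nu|B|\le r/10$ for every attack.

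(a) Attack all the points that are not covered by $M_i$. The only surviving pairs at distance $1$ are those of $M_i$. If $xy\in M_i$ is not an edge of the spanner $H$, then every surviving simple path from $x$ to $y$ has distinct first and last edges, both joining points at distance at least $2$. The distances along the path have an odd sum, which is therefore at least $5$. So $x$ or $y$ belongs to $B^+$. It follows that $\mathbb E|M_i\setminus H|\le r/10$. Summing over $i$ gives $\mathbb E|H|\ge0.9rN=n^{2-o(1)}$.

(b) Let $D=20|H|/r$, and let $Z$ be the set of points of degree more than $D$ in $H$. Then $|Z|\le r/10$. Call a pair \emph{close} if it is joined by a path of at most $k$ edges in $H\setminus Z$. There are at most $n(D+1)^k$ close pairs.

Attack $Z$, the points not covered by $M_i$, and the endpoints of the close pairs of $M_i$. No surviving edge of $H$ joins points at distance $1$, since it would be a close pair of $M_i$. So a surviving path between the endpoints of a pair of $M_i$ has at least $k+1$ edges, each of weight at least $2$. One of them changes sides, and so has weight at least $3$. The path thus has length at least $2k+3$.

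Hence every surviving pair of $M_i$ meets $B^+$, and there are at most $r/10$ such pairs. At most $r/10$ pairs of $M_i$ meet $Z$, so at least $0.8r$ are close. Summing over $i$ gives $n(D+1)^k\ge0.8rN$. Therefore $|H|=rD/20=\Omega(r^{1+1/k})=n^{1+1/k-o(1)}$.
\end{proof}

\section{Conclusions}
For fixed odd $k$, reliability against an oblivious adversary costs only a factor $(\nu^{-1}\log n)^{O(1)}$ in the size of a $(2k-1)$-spanner. Against an adaptive adversary, a constant factor in the stretch is also enough, for every $k$. The following questions remain.
\begin{enumerate}
\item Does Theorem~\ref{thm:obl} hold for even $k\ge4$? The first unknown case is stretch $7$, where the best exponent is at most $4/3$, and at least $5/4$ under the girth conjecture.
\item With $n^{1+1/k}(\nu^{-1}\log n)^{O(1)}$ edges and fixed $k\ge2$, the best deterministic stretch lies between $2k+1$ and $2k-1+2\lfloor k/2\rfloor$. These bounds agree for $k=2,3$. What is the answer for larger $k$? Do our lower bounds persist for constant $\nu$?
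\item Can $c_k$ be made independent of $k$? Can fan covers and cores be found in polynomial time? Our proofs establish only their existence.
\end{enumerate}

\end{document}
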